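\documentclass[oneside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Noiseless recurrent neural networks with general weights:\\
the Geman--Hwang chaos hypothesis\\ and its threshold at stability index one}
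\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geman and Hwang (1982) conjectured that the components of a large system of differential equations, coupled through i.i.d.\ weights, become asymptotically independent and follow a self-consistent limit equation. We determine when this propagation of chaos holds for continuous-time recurrent neural networks with a bounded Lipschitz activation and \emph{no dynamical noise}. We assume no moments of the weights, only that their row sums converge to a stable law of index $\alpha\in(0,2]$ (strictly stable if $\alpha<1$).

For $\alpha\in[1,2]$, which includes the deterministic, Gaussian and Cauchy regimes, the empirical law of the trajectories converges almost surely to the unique solution of the limit equation. For $\alpha<1$ every limit point still solves the equation, but uniqueness and propagation of chaos can fail: a vanishing perturbation of the rest state can produce macroscopic activity at every positive time.

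The proof reduces the problem to a single frozen layer, a step that resembles the conditioning used by Celli (2026) for feed-forward networks with general weights. Two tools make this possible: (i) an inequality that replaces tied weights by fresh ones at a polynomial cost, and (ii) an approximation of the dynamics by a network of finite depth which needs no bound on the operator norm of the weights.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}
The system
\begin{equation}\label{ode}
\dot X_i=f(X_i)+\sum_{j=1}^nJ_{ij}\,\sigma(X_j),\qquad i=1,\dots,n,
\end{equation}
with independent and identically distributed (i.i.d.) weights $J_{ij}$, is the standard model of a randomly connected population of neurons \cite{Amari,SCS}. Its mean-field theory rests on one assumption: inside the sum, the $X_j$ may be treated as independent of each other and of the weights. The law of one neuron then solves a closed equation, which sees the weights only through the limit law of $\sum_jJ_{1j}$. Geman and Hwang \cite{Geman,GH} called this assumption the \emph{chaos hypothesis} and raised the problem of proving it.

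The recent survey of Touboul \cite{Touboul} states the conjecture in three regimes, in which the row sums converge to a constant, to a Gaussian law or to a non-Gaussian stable law. In the Gaussian regime it proves convergence when the weights are sub-Gaussian and an independent Brownian motion is added to every equation. The stable regime is left open there, even with noise.

We treat equation \eqref{ode} itself, without noise, in all three regimes. We view it as a deep network with tied weights, by analogy with the feed-forward networks with general weights studied by Celli \cite{Celli}. There, once the previous layer is frozen, the neurons of the next layer are independent, and each is a linear combination of i.i.d.\ weights with known coefficients. The error made in one layer thus splits into the fluctuation of an average of independent terms and the error in a limit theorem for a single sum. Independent copies of the weights take the place of Gaussian calculus, and the activation only has to be Lipschitz. In \eqref{ode} the same weights act at all times, so there seems to be no previous layer to freeze. We show that one can freeze it nevertheless.

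\begin{theorem}[Informal version of Theorems \ref{th_ident}, \ref{th_main} and \ref{th_counter}]
Let $f$ be Lipschitz and $\sigma$ bounded and Lipschitz. Suppose that the empirical law of the initial conditions converges, and that $\sum_jJ_{1j}$ converges to a stable law of index $\alpha$. Constants and Gaussian laws count as $\alpha=2$, and for $\alpha<1$ the limit is taken strictly stable.
\begin{itemize}
\item If $1\le\alpha\le2$, the limit equation has a unique solution, and the empirical law of the trajectories converges to it. Deviations of fixed size have exponentially small probability.
\item If $0<\alpha<1$, the empirical law approaches the set of solutions. For each such $\alpha$ there is a network for which this set is not a singleton and chaos does not propagate.
\end{itemize}
\end{theorem}

Two steps of the proof may be useful elsewhere.
\begin{enumerate}
\item[(i)] Consider a configuration with values in a finite set which is reproduced by the weight matrix. Lemma \ref{untie} shows that it behaves like a configuration independent of the matrix, up to a polynomial factor in all probabilities.
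\item[(ii)] With heavy tails, Gronwall's lemma does not control the error of a time discretization. Proposition \ref{coding} shows that a discretized network can be kept close to the true one by corrections taken from a deterministic list of $e^{\gamma n}$ possibilities, with $\gamma$ as small as we wish. A union bound absorbs this list.
\end{enumerate}

\subsection{Structure of the paper}
Section \ref{sec_prel} defines the model and the limit equation, and Section \ref{sec_main} states the results. They are compared with earlier work in Section \ref{sec_lit}. Section \ref{sec_scheme} explains the argument, which is carried out in Section \ref{sec_ident} (identification of the limit points) and Section \ref{sec_uniq} (uniqueness and its failure). The estimates for a single frozen layer are proved in Appendix A, and a tail bound for the limiting input in Appendix B.

\section{Preliminaries}\label{sec_prel}
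We fix $T>0$ and write $[n]=\{1,\dots,n\}$. The space $\cC=C([0,T],\R)$ carries the supremum norm $\|\cdot\|$, and $\cH\subset\cC$ is the compact set of $1$-Lipschitz paths vanishing at $0$. For a real random variable $Y$ we set $\|Y\|_\alpha=(\E|Y|^\alpha)^{1/\alpha}$, also when $\alpha<1$. Events hold \emph{with overwhelming probability} (w.o.p.) if their complements have probability at most $e^{-cn}$, for some $c>0$ and all large $n$.

\subsection{Random recurrent neural networks}
\begin{defin}\label{def_net}
Let $f:\R\to\R$ be $K$-Lipschitz and let $\sigma:\R\to\R$ be bounded and Lipschitz. Let $J=(J_{ij})_{i,j\le n}$ have i.i.d.\ entries, whose law may depend on $n$. The \emph{network with inputs} $\xi_1,\dots,\xi_n\in\cC$, which may also depend on $n$, is the unique solution of
\begin{equation}\label{net}
X_i(t)=\xi_i(t)+\int_0^t\Big(f(X_i(s))+\sum_{j=1}^nJ_{ij}\,\sigma(X_j(s))\Big)ds,\qquad t\le T.
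\end{equation}
We set $\pi_n=\frac1n\sum_i\delta_{\xi_i}$ and $\mu_n=\frac1n\sum_i\delta_{X_i}$.
\end{defin}
Equation \eqref{ode} is the case of constant inputs $\xi_i\equiv X_i(0)$.

If the row sums converge in law, the limit is infinitely divisible. Its characteristic function is then $e^{\Psi}$, with $\Psi$ continuous and $\Psi(0)=0$.

\begin{defin}
Let $\alpha\in(0,2]$. The weights satisfy $(\mathrm H_\alpha)$ if $\sum_jJ_{1j}$ converges in law and, for some $A\geq1$ and all $\theta\in\R$,
\begin{equation}\label{H}
|\operatorname{Re}\Psi(\theta)|\le A|\theta|^\alpha,\qquad
|\Psi(\theta)|\le A\big(|\theta|^{\alpha/2}+|\theta|^\alpha\log(e+|\theta|)\big).
\end{equation}
\end{defin}

\begin{example}
Condition \eqref{H} concerns only the limit law. With $\alpha=2$ it holds for constants, for Gaussian laws and, more generally, for all infinitely divisible laws of finite variance. By the explicit form of stable exponents, it also holds for every stable law of index $\alpha\in[1,2)$, skewed or not, and for every strictly stable law of index $\alpha<1$.
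\end{example}

Dividing $\sigma$ by a constant and multiplying $J$ by the same constant preserves \eqref{net} and $(\mathrm H_\alpha)$. We therefore assume that $|\sigma|\le1$ and $\|\sigma\|_{\mathrm{Lip}}\le1$.

Let $\phi_n$ be the characteristic function of $J_{11}$. Since $\phi_n^n\to e^\Psi$ locally uniformly, taking continuous logarithms gives
\begin{equation}\label{cf}
n(\phi_n(\theta)-1)\longrightarrow\Psi(\theta)\quad\text{locally uniformly}
\end{equation}
(see \cite[Section XVII.1]{Feller}). We also use the elementary inequality
\begin{equation}\label{cos}
\min(1,x^2)\le7\int_0^1(1-\cos\theta x)\,d\theta .
\end{equation}
Together with \eqref{H} and \eqref{cf}, it yields
\begin{equation}\label{trunc}
n\,\E\min(1,x^2J_{11}^2)\le7A|x|^\alpha+o(1),\quad\text{locally uniformly in }x.
\end{equation}

\subsection{The limit equation}
The next lemma, proved in Appendix A, describes the input received by a neuron when the other neurons are frozen.

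\begin{lemma}\label{layer}
Assume $(\mathrm H_\alpha)$ and let $d\in\{1,2\}$. For each probability measure $\kappa$ on $\cH^d$ there is a unique law $\cI(\kappa)$ on $\cC^d$ such that $V\sim\cI(\kappa)$ satisfies
\begin{equation}\label{ID}
\E e^{i\ell(V)}=\exp\int\Psi(\ell(h))\,\kappa(dh)
\end{equation}
for all continuous linear functionals $\ell$. The map $\cI$ is weakly continuous. If $h_1,\dots,h_n\in\cH^d$ are deterministic, possibly depending on $n$, and $\frac1n\sum_j\delta_{h_j}\to\kappa$ along a subsequence, then $\sum_jJ_{1j}h_j$ converges in law to $\cI(\kappa)$ along that subsequence.
\end{lemma}

For a bounded measurable path $u$, let $\Phi(u)$ be the solution $x$ of $x(t)=u(t)+\int_0^tf(x(s))ds$. By Gronwall's lemma,
\begin{equation}\label{Phi}
|\Phi(u)(t)-\Phi(u')(t)|\le e^{KT}\sup_{s\le t}|u(s)-u'(s)|.
\end{equation}
Define $H:\cC\to\cH$ by $H(x)(t)=\int_0^t\sigma(x(s))ds$. Then \eqref{net} reads
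\begin{equation}\label{net2}
X_i=\Phi(\xi_i+V_i),\qquad V_i:=\sum_jJ_{ij}H(X_j).
\end{equation}

\begin{defin}
Fix a law $\pi$ on $\cC$. Let $\Lambda(\kappa)$ be the law of $\Phi(\xi+V)$, where $\xi\sim\pi$ and $V\sim\cI(\kappa)$ are independent, and put $\Gamma(Q)=\Lambda(Q\circ H^{-1})$. The \emph{limit equation} is $Q=\Gamma(Q)$. Its set of solutions is denoted by $\cS(\pi)$.
\end{defin}

Both $\Lambda$ and $\Gamma$ are weakly continuous. If $\Psi(\theta)=i\bar J\theta-g^2\theta^2/2$, then $V$ is the time integral of a Gaussian process with mean $\bar J\,\E\sigma(x(t))$ and covariance $g^2\,\E[\sigma(x(s))\sigma(x(t))]$, where $x\sim Q$. This gives the equation of \cite{SCS}. If $\Psi(\theta)=i\bar J\theta-c|\theta|^\alpha$, one obtains the stable equation proposed in \cite[Section 2.1]{Touboul}.

\subsection{Probability metrics}
A \emph{test function} is a $1$-Lipschitz map $\varphi:\cC\to[-1,1]$. Writing $Q(\varphi)=\int\varphi\,dQ$, we metrize weak convergence by
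\[
d_{BL}(Q,Q')=\sup_\varphi|Q(\varphi)-Q'(\varphi)|,
\]
where the supremum is over test functions. A countable family of test functions suffices to separate probability measures on $\cC$.

\section{Main results}\label{sec_main}
The chaos hypothesis splits into two questions.
\begin{description}
\item[Problem 1.] Show that every limit point of $\mu_n$ solves the limit equation.
\item[Problem 2.] Decide whether the solution is unique and whether $\mu_n$ converges.
\end{description}

Problem 1 has a positive answer for every index.

\begin{theorem}\label{th_ident}
Assume $(\mathrm H_\alpha)$ with $\alpha\in(0,2]$. Let the inputs be deterministic, with $\pi_n\to\pi$. Then $\cS(\pi)\neq\emptyset$ and, for every $\eps>0$, w.o.p.\ $d_{BL}(\mu_n,\cS(\pi))\le\eps$.
\end{theorem}

The answer to Problem 2 changes at $\alpha=1$.

\begin{theorem}\label{th_main}
Assume $(\mathrm H_\alpha)$ with $\alpha\in[1,2]$. For every $\pi$ the limit equation has exactly one solution $Q$. If the inputs are deterministic and $\pi_n\to\pi$, then for every $\eps>0$ there is $c>0$ such that, for all large $n$,
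\[
\Pb\big(d_{BL}(\mu_n,Q)>\eps\big)\le e^{-cn}.
\]
\end{theorem}

\begin{cor}\label{cor_chaos}
Assume $(\mathrm H_\alpha)$ with $\alpha\in[1,2]$. Let the inputs be random and independent of the weights, and let $\pi$ be deterministic.
\begin{enumerate}
\item[(a)] If $\pi_n\to\pi$ almost surely (respectively, in probability), then $\mu_n\to Q$ almost surely (respectively, in probability).
\item[(b)] If moreover the inputs are exchangeable, the law of $(X_1,\dots,X_k)$ converges to $Q^{\otimes k}$ for every $k$.
\end{enumerate}
\end{cor}

\begin{remark}
The row sums must converge for such a statement to hold. Indeed, for $f=0$, $\sigma=1$ and $\xi_i=0$ one has $X_i(t)=t\sum_jJ_{ij}$. The same example shows that $(\mathrm H_\alpha)$ alone gives no rate for $d_{BL}(\mu_n,Q)$.
\end{remark}

\begin{remark}
Noise is not needed, but it is allowed. One may take $\xi_i=X_i(0)+\lambda_nB_i$, with i.i.d.\ initial conditions, independent Brownian motions $B_i$ and any sequence $\lambda_n\to\lambda\ge0$. In particular, for $\alpha\geq1$ a noise that vanishes with $n$, however slowly, leaves the limit unchanged.
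\end{remark}

\begin{theorem}\label{th_counter}
Let $\alpha\in(0,1)$ and suppose that the row sums converge to the symmetric stable law with $\Psi(\theta)=-c|\theta|^\alpha$, $c>0$. Let
\[
f(x)=-x,\qquad\sigma(x)=\min(\max(x,0),1).
\]
There are numbers $a_n\to0$ and a function $\underline\sigma:(0,T]\to(0,\infty)$ such that the solution of \eqref{ode} with $X_i(0)=a_n$ for all $i$ satisfies
\[
\Pb\Big(\frac1n\sum_{i=1}^n\sigma(X_i(t))\ge\underline\sigma(t)\Big)\longrightarrow1\qquad\text{for every }t\in(0,T].
\]
The solution started from $0$ stays at $0$. Moreover, $\cS(\delta_0)$ has more than one element, and both parts of Corollary \ref{cor_chaos} fail for this network.
\end{theorem}

\begin{remark}
Thus, for symmetric stable limits, asymptotically independent initial conditions always produce asymptotically independent trajectories if and only if $\alpha\ge1$. The initial conditions in Theorem \ref{th_counter} depend on $n$. For $\alpha<1$ and i.i.d.\ initial conditions with a fixed law, Theorem \ref{th_ident} reduces convergence to uniqueness for that law, and we do not decide this narrower question.
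\end{remark}

\section{Literature review}\label{sec_lit}
\subsection{Networks with noise}
\begin{itemize}
\item For Gaussian weights, Ben Arous and Guionnet \cite{BAG} combined Girsanov's formula with the independence of the rows of $J$ to obtain large deviations for Langevin spin glass dynamics. The method was adapted to neural networks in \cite{MS} (discrete time) and \cite{CT} (continuous time).
\item For linear interactions, universality was proved by Dembo, Lubetzky and Zeitouni \cite{DLZ}. Arnese and Hu \cite{AH} made it quantitative for a class of sub-Gaussian weights.
\item The closest work is \cite{Touboul}, which studies \eqref{net} with Brownian inputs. When the row sums converge to a constant, it proves convergence under slightly more than two moments, and quenched convergence under four. In the Gaussian regime it proves averaged convergence for sub-Gaussian weights, with a logarithmic rate. Corollary \ref{cor_chaos} removes both the noise and the moment conditions, and gives almost sure convergence. It gives no rate and no large deviation principle.
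\end{itemize}

\subsection{Networks without noise}
\begin{itemize}
\item Geman \cite{Geman} proved the law of large numbers for \eqref{ode} with light-tailed weights of order $1/n$. Gaussian limits for linear systems are in \cite{GH}. Dembo and Gheissari \cite{DG} allow degenerate noise, for affine equations with sub-exponential weights.
\item When the operator norm of the weight matrix stays bounded, one can discretize time and invoke universality for iterations with finitely many steps, such as \cite{GY}. Celentano, Cheng and Montanari \cite{CCM} follow this kind of route for flows driven by sub-Gaussian data. The light-tailed case of Theorem \ref{th_main} should therefore be regarded as accessible by known tools. Section \ref{sec_scheme} explains why this route is closed for $\alpha<2$.
\end{itemize}

\subsection{Heavy-tailed weights}
\begin{itemize}
\item Mean-field equations with stable or infinitely divisible inputs were derived non-rigorously in \cite{KOT,WG,AM}. For feed-forward networks, where each layer has its own weights, stable limits are proved in \cite{FFP}.
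\item For the stable limit equation, \cite{Touboul} proves existence for $\alpha\in(0,2)$, and uniqueness for $\alpha\in[1,2)$ when $f$ is affine. The uniqueness part of Theorem \ref{th_main} extends this to Lipschitz $f$ and to skewed laws. We know of no earlier proof that the network converges for any $\alpha<2$, and of no earlier counterexample for $\alpha<1$.
\end{itemize}

\subsection{Origin of the tools}
The Gaussian limit of feed-forward networks with general weights is due to Hanin \cite{Hanin}, and \cite{Celli} gives rates. Our treatment of a frozen layer resembles the one-layer analysis of \cite{Celli} described in the introduction. Since our limits need not be Gaussian, characteristic functions replace Stein's equation.

Lemma \ref{untie} is a first moment argument in the spirit of the method of types \cite{Csiszar}. Rescaling the rows of a heavy-tailed matrix to bound its action on the cube goes back to Rebrova and Tikhomirov \cite{RT}, and the sub-Gaussian behaviour of self-normalized sums is classical \cite{GGM}. Tracking an unstable system by a few transmitted corrections is an idea from control under communication constraints \cite{TM}. Our dyadic thresholds are a causal variant of the entropy bound of Birman and Solomjak \cite{BS} for Sobolev balls. The statements needed from this circle of ideas are all proved below.

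\section{Scheme of the proof}\label{sec_scheme}
\subsection{Strategy for the identification problem}
Equation \eqref{net2} describes one layer of a network whose neurons are paths and whose output equals its input. Suppose that the $X_j$ on the right-hand side were independent of $J$. Then Lemma \ref{layer} and Hoeffding's inequality would give $\mu_n(\varphi)\approx\Gamma(\mu_n)(\varphi)$, outside an event of probability $2e^{-n\eps^2/2}$. By Lemma \ref{untie}, this remains true for configurations that solve an \emph{exact} fixed point equation on a finite alphabet, whose size does not depend on $n$.

Discretizing time and rounding the activations produces such an equation. The difficulty is to keep its solution close to $X$. For $\alpha<2$, discarding the rows that contain a weight larger than $R$ affects a fraction of the neurons of order $R^{-\alpha}$, while the Gronwall factor of the remaining matrix is exponential in $R$. No choice of $R$ makes the resulting error small.

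We therefore give neuron $i$ its own tolerance, proportional to a number $q_i$ that is large when the neuron receives large weights (Proposition \ref{scales}). Whenever the discretized neuron leaves its tolerance, we correct it. If the tolerances double $N$ times over $[0,T]$, only $O(n/\sqrt N)$ corrections are needed, and there are at most $e^{\gamma_Nn}$ ways to make them, with $\gamma_N\to0$ (Proposition \ref{coding}). Neither $\gamma_N$ nor the exponent $\eps^2/2$ depends on the mesh, so a union bound closes the argument.

\subsection{Strategy for the uniqueness problem}
Suppose that the integrated activations of two solutions differ by $u$ in $L^\alpha$. Their inputs then differ by a stable variable of scale $u$. After truncation by the bounded function $\sigma$, this variable has $L^\alpha$ norm of order $u(\log\frac1u)^{1/\alpha}$. The problem is thus governed by
\[
\dot u=u\,\big(\log\tfrac1u\big)^{1/\alpha},\qquad u(0)=0,
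\]
which has only the zero solution exactly when $\alpha\ge1$.

\section{Identification problem}\label{sec_ident}
In this section $(\mathrm H_\alpha)$ holds, the inputs are deterministic, and $\pi_n\to\pi$. We fix
\[
\beta=1-\frac\alpha8,\qquad p\in(\beta\alpha,\alpha),\qquad b=\frac p\beta>\alpha .
\]
Constants $C,C_0,C_1,\dots$ depend only on $\alpha,p,A,K,T$.

\subsection{Untying the weights}
Let $\cA$ be a finite set. For $y\in\cA^n$ and a permutation $\tau$ of $[n]$, put $y^\tau_j=y_{\tau(j)}$ and $J^\tau_{ij}=J_{i\tau(j)}$. A function $F$ of $(J,y)$ is \emph{invariant} if $F(J^\tau,y^\tau)=F(J,y)$ for all $\tau$. A set is invariant if its indicator is. Note that the rows of $J$ are not permuted.

\begin{lemma}\label{untie}
Let $F:\R^{n\times n}\times\cA^n\to\cA^n$ and $B\subset\R^{n\times n}\times\cA^n$ be measurable and invariant. Then
\[
\Pb\big(\exists y:\ F(J,y)=y,\ (J,y)\in B\big)\le(n+1)^{|\cA|}\max_{y\in\cA^n}\Pb\big((J,y)\in B\big).
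\]
\end{lemma}
\begin{proof}
Permutations split $\cA^n$ into at most $(n+1)^{|\cA|}$ orbits. Fix an orbit and an element $\bar y$ of it. For $y$ in the orbit choose $\tau$ with $y^\tau=\bar y$. By invariance, and because $J^\tau$ has the law of $J$,
\[
\Pb\big(F(J,y)=y,\ (J,y)\in B\big)=\Pb\big(F(J,\bar y)=y,\ (J,\bar y)\in B\big).
\]
The events on the right are disjoint as $y$ varies, so their probabilities add up to at most $\Pb((J,\bar y)\in B)$. Now sum over the orbits.
\end{proof}

\subsection{A bound on the rescaled weight matrix}
\begin{prop}\label{scales}
There is $C_0$ with the following property. For every integer $M\ge2$ there is $\delta>0$ such that, w.o.p., for every $I\subset[n]$ with $|I|\le\delta n$ one can find $q\in[M]^n$, equal to $M$ on $I$, with
\begin{equation}\label{q1}
\frac1n\sum_iq_i^b\le C_0
\end{equation}
and
\begin{equation}\label{q2}
\frac1n\sum_{i:\,q_i<M}\Big|\frac{(Jv)_i}{q_i}\Big|^{3/2}\le C_0\quad\text{whenever }|v_j|\le q_j\text{ for all }j.
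\end{equation}
\end{prop}

It is essential that $C_0$ does not depend on $M$. Put $R=M^{1/\beta}$ and, for $q\in[M]^n$,
\[
\rho_i=\Big(\sum_jJ_{ij}^2q_j^2\Big)^{1/2},\qquad S=\frac1n\sum_jq_j^b,\qquad
\Theta=\max_{|v_j|\le q_j}\frac1n\sum_i\frac{(Jv)_i^2}{(1+\rho_i)^2}.
\]
These are invariant functions of $(J,q)$. For frozen $q$ they obey the following estimate, proved in Appendix A.

\begin{lemma}\label{frozen}
There are a constant $C_1$ and a nondecreasing function $D$, both independent of $M$, and a number $c_M>0$, such that the following holds for all large $n$. For every deterministic $q\in[M]^n$, with probability at least $1-2e^{-c_Mn}$,
\begin{equation}\label{good}
\frac1n\sum_i\big(1+\min(\rho_i,R)\big)^p\le C_1S^{p/\alpha}\qquad\text{and}\qquad\Theta\le D(S).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{scales}]
Choose $\delta\le M^{-b}$ so small that there are at most $e^{c_Mn/2}$ sets $I$ with $|I|\le\delta n$. For each of them define the invariant map
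\[
F^I(J,q)_i=\begin{cases}M,&i\in I,\\ \min\big(M,\lceil(1+\rho_i)^\beta\rceil\big),&i\notin I.\end{cases}
\]
It is nondecreasing in $q$, so iterating it from $(1,\dots,1)$ leads to a fixed point. Apply Lemma \ref{untie} with $\cA=[M]$ and with $B$ the set where \eqref{good} fails, and sum over $I$. Outside an event of probability $2(n+1)^Me^{-c_Mn/2}$, every fixed point of every $F^I$ satisfies \eqref{good}.

Let $q$ be such a fixed point. For $i\notin I$ we have $q_i\le2(1+\min(\rho_i,R))^\beta$. Since $\beta b=p$ and $\delta M^b\le1$, this gives
\[
S\le1+2^bC_1S^{p/\alpha}.
\]
As $p<\alpha$, it follows that $S\le S_0$ for a constant $S_0$ independent of $M$. This is \eqref{q1}.

If $q_i<M$, then $q_i\ge(1+\rho_i)^\beta$ and $\rho_i<R$. By H\"older's inequality, the left-hand side of \eqref{q2} is at most
\[
\Theta^{3/4}\Big(\frac1n\sum_i\big(1+\min(\rho_i,R)\big)^{6(1-\beta)}\Big)^{1/4}\le D(S_0)^{3/4}\big(C_1S_0^{p/\alpha}\big)^{1/4},
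\]
because $6(1-\beta)=3\alpha/4\le\beta\alpha<p$.
\end{proof}

\begin{lemma}\label{tight}
For every $\delta>0$ there is a compact set $\cK\subset\cC$ such that, w.o.p., both $V_i$ and $X_i$ belong to $\cK$ for all but $\delta n$ indices $i$.
\end{lemma}
\begin{proof}
Use Proposition \ref{scales} with $I=\emptyset$ and with $M$ such that $C_0M^{-b}\le\delta/3$. By \eqref{q1}, at most $\delta n/3$ indices have $q_i=M$. Taking $v_j=\sigma(X_j(t))$ in \eqref{q2} and integrating in time, we get
\[
\frac1n\sum_{i:\,q_i<M}\int_0^T|\dot V_i|^{3/2}dt\le C_0TM^{3/2}.
\]
After removing at most $\delta n/3$ further indices, the $V_i$ lie in a fixed bounded subset of $W^{1,3/2}(0,T)$, which is relatively compact in $\cC$. Since $(\pi_n)$ is tight, all but $\delta n/3$ of the $\xi_i$ lie in a fixed compact set. We conclude by \eqref{net2} and the continuity of $\Phi$.
\end{proof}

\subsection{Approximation by a network of finite depth}
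Fix integers $N,m\ge1$ and a number $\eta\in(0,1)$. Set
\[
L=N2^m,\qquad t_k=\frac{kT}L,\qquad\eta_k=\eta\,2^{\lfloor k/2^m\rfloor-N},\qquad M=\lceil2/\eta_0\rceil .
\]
Then $\eta_0\le\eta_k\le\eta$ for $0\le k<L$, and neither $\eta_0$ nor $M$ depends on $m$. Let $\operatorname{rd}$ be a measurable map from $[-1,1]$ to a finite set $\mathcal N\subset[-1,1]$ with $|\operatorname{rd}(x)-x|\le\eta_0$.

Our alphabet is $\cA=\mathcal N^L$. We identify $y_j=(y_j^k)_{0\le k<L}\in\cA$ with the step function equal to $y_j^k$ on $[t_k,t_{k+1})$. For $y\in\cA^n$ put
\[
h_j^y(t)=\int_0^ty_j(s)\,ds,\qquad V_i^y=\sum_jJ_{ij}h_j^y .
\]
Given a real array of corrections $r=(r_i^k)$, let $\widehat V_i$ be the step function equal to $V_i^y(t_k)+r_i^k$ on $[t_k,t_{k+1})$. Define
\begin{equation}\label{Fr}
F^r(J,y)_i^k=\operatorname{rd}\Big(\sigma\big(\Phi(\xi_i+\widehat V_i)(t_k)\big)\Big).
\end{equation}
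For fixed $r$ this map is invariant. Its $k$-th component involves only $y^0,\dots,y^{k-1}$ and $r^0,\dots,r^k$. Hence the equation $y=F^r(J,y)$ describes a network of depth $L$ whose layers share the matrix $J$.

\begin{prop}\label{coding}
There are numbers $\gamma_N\to0$, independent of $n,m,\eta$, and deterministic sets $\mathcal R$ of at most $e^{\gamma_Nn}$ arrays, with the following property. Suppose that $J$ and $q\in[M]^n$ satisfy \eqref{q1} and \eqref{q2}. Suppose also that, whenever $q_j<M$, the paths $V_j$ and $X_j$ oscillate by at most $\eta_0$ on each interval $[t_k,t_{k+1}]$. Then there are $r\in\mathcal R$ and $y=F^r(J,y)$ such that
\begin{equation}\label{track}
|\sigma(X_j(t))-y_j(t)|\le C_2\,q_j\eta_k\qquad\text{for all }j,\ 0\le k<L,\ t\in[t_k,t_{k+1}),
\end{equation}
where $C_2=2+2e^{KT}$.
\end{prop}

\begin{proof}
\emph{Step 1: construction.} The \emph{level} $\nu(k)$ of an index $k$ is the least $\nu\in\{0,\dots,m\}$ such that $2^{m-\nu}$ divides $k$. At most $N2^\nu$ indices $k<L$ have level $\nu$. For $\nu\ge-1$ define the thresholds $\chi_\nu=1-\frac122^{-\nu/4}$. They satisfy
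\begin{equation}\label{chi}
\chi_{-1}\ge\tfrac14,\qquad\chi_0=\tfrac12,\qquad\chi_\nu<1,\qquad\chi_\nu-\chi_{\nu-1}\ge\tfrac1{11}2^{-\nu/4}.
\end{equation}

Put $r^0=z^0=0$ and define $y^0$ by \eqref{Fr}. Let $1\le k<L$, and suppose that $r$ and $y$ are known up to index $k-1$. Then $V_i^y(t_k)$ is known, and we set
\[
u_i^k=\frac{V_i(t_k)-V_i^y(t_k)-r_i^{k-1}}{q_i\eta_k}.
\]
We say that $i$ is \emph{corrected at $k$} if $q_i<M$ and $|u_i^k|>\chi_{\nu(k)}$. In that case let $z_i^k$ be an integer nearest to $u_i^k$, so that $1\le|z_i^k|\le2|u_i^k|$. Otherwise let $z_i^k=0$. Put
\[
r_i^k=r_i^{k-1}+q_i\eta_kz_i^k
\]
and define $y^k$ by \eqref{Fr}. At the end of this recursion, $y=F^r(J,y)$.

\smallskip
\emph{Step 2: proof of \eqref{track}.} If $q_j=M$, then $q_j\eta_k\ge2$ and the bound is trivial. If $q_j<M$, the error $e_j^k=V_j(t_k)-V_j^y(t_k)-r_j^k$ satisfies by construction
\begin{equation}\label{err}
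|e_j^k|\le\chi_{\nu(k)}q_j\eta_k,\qquad\text{and}\qquad|e_j^k|\le\tfrac12q_j\eta_k\ \text{ if $j$ is corrected at }k.
\end{equation}
Hence $|V_j-\widehat V_j|\le\eta_0+q_j\eta_k\le2q_j\eta_k$ on $[0,t_k]$. By \eqref{Phi} and \eqref{Fr},
\[
|\sigma(X_j(t_k))-y_j^k|\le2e^{KT}q_j\eta_k+\eta_0 .
\]
Adding the oscillation of $X_j$ gives \eqref{track}.

\smallskip
\emph{Step 3: there are few corrections.} For $t\in[t_k,t_{k+1})$ let
\[
g_i(t)=\frac1{q_i\eta_k}\sum_jJ_{ij}\big(\sigma(X_j(t))-y_j(t)\big).
\]
By \eqref{track} and \eqref{q2},
\begin{equation}\label{energy}
\sum_{i:\,q_i<M}\int_0^T|g_i|^{3/2}dt\le C_0C_2^{3/2}Tn .
\end{equation}

Suppose that $i$ is corrected at $k$, and write $\nu=\nu(k)$. Let $k'$ be the largest index in $[k-2^{m-\nu},k)$ at which $i$ is corrected, or $k'=k-2^{m-\nu}$ if there is none. We claim that
\[
|e_i^{k'}|\le\chi_{\nu-1}\,q_i\eta_k .
\]
If $\nu\ge1$, this follows from \eqref{err}, because $k-2^{m-\nu}$ has level at most $\nu-1$ and $\chi_{\nu-1}\geq\frac12$. If $\nu=0$, then $k-2^m$ has level $0$ and $\eta_{k'}=\eta_k/2$, so \eqref{err} gives $|e_i^{k'}|\le q_i\eta_k/4$. This proves the claim.

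Since $r_i^{k-1}=r_i^{k'}$, the difference $q_i\eta_ku_i^k-e_i^{k'}$ is the increment of $V_i-V_i^y$ over $[t_{k'},t_k]$. The tolerances are nondecreasing and $|u_i^k|>\chi_\nu$, so \eqref{chi} gives
\[
\int_{t_{k'}}^{t_k}|g_i|\,dt\ge|u_i^k|-\chi_{\nu-1}\ge|u_i^k|(\chi_\nu-\chi_{\nu-1})\ge\frac{|z_i^k|\,2^{-\nu/4}}{22}.
\]
The interval has length at most $2^{-\nu}T/N$. By H\"older's inequality and $|z_i^k|\ge1$,
\[
\int_{t_{k'}}^{t_k}|g_i|^{3/2}dt\ge22^{-3/2}\,(N/T)^{1/2}\,2^{\nu/8}\,|z_i^k| .
\]
For fixed $i$, the intervals $(t_{k'},t_k)$ of different corrections are disjoint. Therefore \eqref{energy} yields
\begin{equation}\label{cost1}
\sum_{i,k}2^{\nu(k)/8}|z_i^k|\le C_3\,nN^{-1/2}.
\end{equation}
Let $\tilde q_i=q_i$ if $i$ is corrected at least once, and $\tilde q_i=0$ otherwise. By \eqref{cost1}, \eqref{q1} and the Cauchy--Schwarz inequality,
\begin{equation}\label{cost2}
\sum_i\tilde q_i^{\,b/2}\le\sqrt{C_0C_3}\;nN^{-1/4}.
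\end{equation}

\emph{Step 4: counting.} The array $r$ is determined by $(z,\tilde q)$. Let $\mathcal R$ consist of the arrays obtained from all integer arrays $z$ satisfying \eqref{cost1} and all nonnegative integer vectors $\tilde q$ satisfying \eqref{cost2}. Put $\lambda=N^{1/8}$. For $x\ge1$ we have $\sum_{z\in\mathbb Z}e^{-x|z|}\le\exp(4e^{-x})$. Hence the number of arrays $z$ is at most
\[
e^{\lambda C_3nN^{-1/2}}\prod_{i,k}\sum_{z\in\mathbb Z}e^{-\lambda2^{\nu(k)/8}|z|}
\le\exp\Big(n\Big[C_3N^{-3/8}+4N\sum_{\nu\ge0}2^\nu e^{-\lambda2^{\nu/8}}\Big]\Big).
\]
In the same way, the number of vectors $\tilde q$ is at most
\[
\exp\Big(n\Big[\sqrt{C_0C_3}\,N^{-1/8}+\sum_{j\ge1}e^{-\lambda j^{b/2}}\Big]\Big).
\]
Both series are at most $Ce^{-\lambda}$. So we may take $\gamma_N=C\big(N^{-1/8}+Ne^{-N^{1/8}}\big)$.
\end{proof}

\subsection{Final result}
\begin{prop}\label{approx}
For every test function $\varphi$ and every $\eps>0$, w.o.p.
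\[
|\mu_n(\varphi)-\Gamma(\mu_n)(\varphi)|\le4\eps .
\]
\end{prop}
\begin{proof}
We choose the parameters in the following order, none depending on $n$. Take $N$ with $\gamma_N\le\eps^2/4$. Take $\eta$ small, as specified at the end of the proof; this fixes $\eta_0$ and $M$. Take $\delta$ from Proposition \ref{scales} for this $M$, and $\cK$ from Lemma \ref{tight} for this $\delta$. Finally, take $m$ so large that every path in $\cK$ oscillates by at most $\eta_0$ on intervals of length $T/L$.

W.o.p.\ the set $I=\{i:V_i\notin\cK\text{ or }X_i\notin\cK\}$ has at most $\delta n$ elements, and Proposition \ref{scales} provides $q$ equal to $M$ on $I$. Proposition \ref{coding} then provides $r\in\mathcal R$ and a fixed point of $F^r$ satisfying \eqref{track}.

\smallskip
\emph{The frozen layer.} For $y\in\cA^n$ put $\kappa_y=\frac1n\sum_j\delta_{h_j^y}$, and consider the invariant function
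\[
Z(J,y)=\frac1n\sum_i\varphi\big(\Phi(\xi_i+V_i^y)\big)-\Lambda(\kappa_y)(\varphi).
\]
We claim that $\max_y|\E Z(J,y)|\to0$, the maximum being over deterministic $y$. Indeed, $\cH$ is compact, so any sequence of configurations has a subsequence along which $\kappa_y$ converges to some $\kappa$. Along it, $\pi_n\otimes\operatorname{Law}(V_1^y)\to\pi\otimes\cI(\kappa)$ by Lemma \ref{layer}, and both terms of $\E Z$ tend to $\Lambda(\kappa)(\varphi)$.

For deterministic $y$, the $n$ summands in $Z$ are independent and lie in $[-1,1]$. By Hoeffding's inequality, for large $n$,
\[
\max_y\Pb\big(|Z(J,y)|>2\eps\big)\le2e^{-n\eps^2/2}.
\]
Apply Lemma \ref{untie} to each $F^r$ and sum over $r\in\mathcal R$. The probability that some fixed point of some $F^r$ has $|Z|>2\eps$ is at most $2(n+1)^{|\cA|}e^{-n\eps^2/4}$. Thus, w.o.p., the fixed point $y$ found above satisfies $|Z(J,y)|\le2\eps$.

\smallskip
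\emph{Comparison with the network.} By \eqref{track}, \eqref{q2} and H\"older's inequality in time,
\[
\frac1n\sum_{i:\,q_i<M}\Big(\frac{\|V_i-V_i^y\|}{q_i}\Big)^{3/2}\le C\eta^{3/2}.
\]
Combine this with \eqref{q1} and Markov's inequality. Apart from at most $C(\eta^{b/3}+\eta^{1/2})n$ indices, we have $q_i\le\eta^{-1/3}<M$ and $\|V_i-V_i^y\|\le q_i\eta^{2/3}$. For these $i$, by \eqref{Phi} and \eqref{track},
\[
\|X_i-\Phi(\xi_i+V_i^y)\|\le e^{KT}\eta^{1/3},\qquad\|H(X_i)-h_i^y\|\le C_2T\eta^{2/3}.
\]
So the first term of $Z$ is within $C(\eta^{b/3}+\eta^{1/3})$ of $\mu_n(\varphi)$, and $d_{BL}(\kappa_y,\mu_n\circ H^{-1})$ obeys the same bound. The map $\kappa\mapsto\Lambda(\kappa)(\varphi)$ is continuous on the compact set of laws on $\cH$, hence uniformly continuous. For $\eta$ small enough, independently of $m$ and $n$, we therefore get
\[
|\mu_n(\varphi)-\Gamma(\mu_n)(\varphi)-Z(J,y)|\le2\eps .\qedhere
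\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_ident}]
Let $(\varphi_j)$ be a separating sequence of test functions, and let $\cK_j$ be given by Lemma \ref{tight} with $\delta=1/j$. Let $\mathcal E_l$ be the set of laws $Q$ such that, for all $j\le l$,
\[
Q(\cK_j)\ge1-1/j\qquad\text{and}\qquad|Q(\varphi_j)-\Gamma(Q)(\varphi_j)|\le1/l .
\]
By Lemma \ref{tight} and Proposition \ref{approx}, for each $l$ we have $\mu_n\in\mathcal E_l$ w.o.p. In particular $\mathcal E_l\ne\emptyset$. Every sequence $Q_l\in\mathcal E_l$ is tight, and its limit points belong to $\cS(\pi)$ because $\Gamma$ is continuous. Hence $\cS(\pi)\ne\emptyset$, and for large $l$ the set $\mathcal E_l$ lies in the $\eps$-neighbourhood of $\cS(\pi)$.
\end{proof}

\section{Uniqueness problem}\label{sec_uniq}
\subsection{A bound on the limiting input}
Let $\omega(u)=u\log(e+1/u)$, with $\omega(0)=0$. This function is continuous and increasing, $\omega(Cu)\le C\omega(u)$ for $C\ge1$, and $\int_0^1du/\omega(u)=\infty$. For $t\le T$ consider on $\cC$ the seminorm
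\[
|v|_t=\Big(v(t)^2+\int_0^tv(s)^2ds\Big)^{1/2}.
\]
The following lemma is proved in Appendix B.

\begin{lemma}\label{tail}
Assume \eqref{H} with $\alpha\in[1,2]$. Let $h$ and $U$ be random elements of $\cC$ such that $\|h\|\le2T$ and $\E e^{i\ell(U)}=\exp\E\Psi(\ell(h))$ for all continuous linear functionals $\ell$. Then, for all $t\le T$,
\[
\big\|\min(1,|U|_t)\big\|_\alpha\le C\,\omega\big(\big\||h|_t\big\|_\alpha\big).
\]
\end{lemma}

\subsection{Final result}
\begin{proof}[Proof of Theorem \ref{th_main}]
By Theorem \ref{th_ident} it suffices to prove uniqueness. Let $Q,Q'\in\cS(\pi)$ and $\Pi_0=Q\otimes Q'$. Given a coupling $\Pi_k$ of $Q$ and $Q'$, let $\kappa_k$ be the law of $(H(x),H(x'))$ for $(x,x')\sim\Pi_k$. Take $(V,V')\sim\cI(\kappa_k)$ independent of $\xi\sim\pi$, and let $\Pi_{k+1}$ be the law of $(\Phi(\xi+V),\Phi(\xi+V'))$. Its marginals are $\Gamma(Q)=Q$ and $\Gamma(Q')=Q'$. Set
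\[
w_k(t)=\|\sigma(x(t))-\sigma(x'(t))\|_\alpha,\qquad(x,x')\sim\Pi_k .
\]

By \eqref{ID}, Lemma \ref{tail} applies to $U=V-V'$ and $h=H(x)-H(x')$. Gronwall's lemma gives
\[
|\Phi(\xi+V)(t)-\Phi(\xi+V')(t)|\le|U(t)|+Ke^{KT}\int_0^t|U(s)|\,ds\le C|U|_t .
\]
Since $\alpha\ge1$, Minkowski's inequality gives $\||h|_t\|_\alpha\le\sqrt{1+T}\int_0^tw_k(s)ds$. As $\sigma$ is bounded and Lipschitz, we obtain
\[
w_{k+1}(t)\le C\,\omega\Big(\int_0^tw_k(s)\,ds\Big).
\]

Let $w=\limsup_kw_k\le2$ and $u(t)=\int_0^tw(s)ds$. By the reverse Fatou lemma, $w(t)\le C\omega(u(t))$, and so $u(t)\le C\int_0^t\omega(u(s))ds$. Osgood's criterion gives $u=0$. Consequently
\[
\E_{\Pi_k}\|H(x)-H(x')\|\le\int_0^Tw_k(s)\,ds\longrightarrow0 .
\]
Hence $Q\circ H^{-1}=Q'\circ H^{-1}$, and $Q=\Gamma(Q)=\Gamma(Q')=Q'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_chaos}]
For almost sure convergence, condition on the inputs and use Theorem \ref{th_main} with the Borel--Cantelli lemma. For convergence in probability, apply this along subsequences on which $\pi_n$ converges almost surely. If the inputs are exchangeable, so are the trajectories, and (b) follows from (a) by \cite[Proposition 2.2]{Sznitman}.
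\end{proof}

\subsection{A special case: the saturated ReLU with $\alpha<1$}
\begin{proof}[Proof of Theorem \ref{th_counter}]
Let $\zeta$ have characteristic function $e^{-c|\theta|^\alpha}$, and put $\psi(u)=\|\sigma(u\zeta)\|_\alpha$. This function is nondecreasing, at most $1$, and positive for $u>0$. We have $\Pb(\zeta>z)\ge c'z^{-\alpha}$ for some $c'>0$ and all $z\ge1$. Hence, for $u<1$,
\[
\psi(u)^\alpha=\int_0^1\alpha z^{\alpha-1}\Pb(\zeta>z/u)\,dz\ge c'\alpha\,u^\alpha\log(1/u).
\]
Because $1/\alpha>1$, the integral $G(u)=\int_0^udz/\psi(z)$ is finite. It defines an increasing bijection of $[0,\infty)$.

Let $a\in(0,1]$, viewed as a constant path, and let $Q\in\cS(\delta_a)$. Realize $x\sim Q$ as $\Phi(a+V)$ with $V\sim\cI(Q\circ H^{-1})$. Then
\[
x(t)=ae^{-t}+\ell_t(V),\qquad\ell_t(v):=v(t)-\int_0^te^{-(t-s)}v(s)\,ds .
\]
An integration by parts and \eqref{ID} show that $\ell_t(V)$ has the law of $\Sigma(t)\zeta$, where
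\[
\Sigma(t)=\Big\|\int_0^te^{-(t-s)}\sigma(x(s))\,ds\Big\|_\alpha\ge e^{-T}\int_0^t\|\sigma(x(s))\|_\alpha\,ds=:u(t).
\]
Here we used the reverse Minkowski inequality, which holds because $\alpha<1$ and $\sigma\ge0$.

The function $u$ is $C^1$ and nondecreasing, with $u'(0)=ae^{-T}$. So $u(t)>0$ for $t>0$. Since $\sigma$ and $\psi$ are nondecreasing,
\[
u'(t)\ge e^{-T}\psi(\Sigma(t))\ge e^{-T}\psi(u(t)).
\]
Therefore $G(u(t))\ge e^{-T}t$, and
\begin{equation}\label{lower}
\E\,\sigma(x(t))\ge\E\,\sigma\big(G^{-1}(e^{-T}t)\,\zeta\big)=:2\underline\sigma(t)>0 .
\end{equation}
This bound depends neither on $a$ nor on $Q$.

By Theorem \ref{th_ident} there are $n_1<n_2<\cdots$ such that, for $n\ge n_k$, the network started from $1/k$ satisfies $d_{BL}(\mu_n,\cS(\delta_{1/k}))\le1/k$ with probability at least $1-1/k$. Put $a_n=1/k$ for $n_k\le n<n_{k+1}$. Since $x\mapsto\sigma(x(t))$ is a test function, \eqref{lower} gives the stated lower bound on the activity.

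The network started from $0$ stays there, and $\delta_0\in\cS(\delta_0)$. Theorem \ref{th_ident}, applied to the initial conditions $a_n$, shows that $\cS(\delta_0)$ also has another element. Starting all neurons from $a_n$ for even $n$ and from $0$ for odd $n$, we get $\pi_n\to\delta_0$ while $\mu_n$ has no limit.

Finally, let a single fair coin decide whether all neurons start from $0$ or all from $a_n$. These inputs are exchangeable and $\pi_n\to\delta_0$. The variance of $\frac1n\sum_i\sigma(X_i(T))$ stays bounded away from zero. By exchangeability, so does the covariance of $\sigma(X_1(T))$ and $\sigma(X_2(T))$. Thus two neurons are not asymptotically independent.
\end{proof}

\section{Appendix A}
\subsection{Proof of Lemma \ref{layer}}
Let $V^n=\sum_jJ_{1j}h_j$. The numbers $\ell(h_j)$ are uniformly bounded. By \eqref{cf}, $\E e^{i\ell(V^n)}=\prod_j\phi_n(\ell(h_j))$ therefore converges to the right-hand side of \eqref{ID}.

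Next we prove tightness. Given $\eps>0$, use \eqref{trunc} to choose $B\ge1$ with $n\Pb(|J_{11}|>B)\le\eps$ for large $n$. Put $\tilde J_j=J_{1j}\mathbf 1_{\{|J_{1j}|\le B\}}$. By \eqref{trunc}, $n\E\tilde J_1^2$ is bounded in $n$. So is $n|\E\tilde J_1|$, because $|\tilde J_1-\sin J_{11}|\le(B+1)\min(1,J_{11}^2)$ and $n\E\sin J_{11}\to\operatorname{Im}\Psi(1)$. Hence
\[
\E\int_0^T\Big|\sum_j\tilde J_j\dot h_j(t)\Big|^2dt\le dT\big(n\E\tilde J_1^2+(n\E\tilde J_1)^2\big)
\]
is bounded uniformly in $n$ and in the $h_j$. By Markov's inequality, there is a compact subset of $\cC^d$, independent of the $h_j$, that contains $V^n$ with probability at least $1-2\eps$ for large $n$.

It follows that $V^n$ converges to a law satisfying \eqref{ID}, and \eqref{ID} determines this law. Every $\kappa$ is a limit of empirical measures, so $\cI(\kappa)$ always exists. The same compact sets show that the family of all laws $\cI(\kappa)$ is tight. Since the right-hand side of \eqref{ID} is continuous in $\kappa$, so is $\cI$. \qed

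\subsection{Proof of Lemma \ref{frozen}}
Here $M$ is fixed, and all $o(1)$ terms are uniform in $q$, $v$ and $u\geq1$. Note that $S\ge1$. By \eqref{trunc} and $b>\alpha$, for $u\ge1$,
\begin{equation}\label{rho}
\Pb(\rho_1>u)\le\sum_j\E\min(1,J_{1j}^2q_j^2/u^2)\le7ASu^{-\alpha}+o(1).
\end{equation}
We integrate the minimum of this bound and $1$ over $u\le R$. Since $p<\alpha$, this gives $\E(1+\min(\rho_1,R))^p\le CS^{p/\alpha}$ for large $n$. The variables $(1+\min(\rho_i,R))^p$ are i.i.d.\ and bounded by $(1+R)^p$. By Hoeffding's inequality, the first bound in \eqref{good} holds with $C_1=C+1$, outside an event of probability $\exp(-2n(1+R)^{-2p})$.

For the second bound, fix $v$ with $|v_j|=q_j$ for all $j$. For $|\theta|\le1$, by \eqref{cf}, \eqref{H} and $b>\alpha$,
\[
\big|1-\E e^{i\theta(Jv)_1}\big|\le\sum_j|1-\phi_n(\theta v_j)|\le CS|\theta|^{\alpha/2}+o(1).
\]
By \eqref{cos}, it follows that $\Pb(|(Jv)_1|>u)\le CSu^{-\alpha/2}+o(1)$ for $u\ge1$. Combining this with \eqref{rho}, we find $u_S\ge1$, nondecreasing in $S$ and independent of $M$, such that for large $n$
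\begin{equation}\label{median}
\Pb\big(|(Jv)_1|\le u_S,\ \rho_1\le u_S\big)\ge\tfrac12 .
\end{equation}

Let $J'$ be an independent copy of $J$, and define $\rho_1'$ accordingly. The variables $Y_j=(J_{1j}-J_{1j}')v_j$ are independent and symmetric, and $(\sum_jY_j^2)^{1/2}\le\rho_1+\rho_1'$. Hoeffding's inequality, applied conditionally on the $|Y_j|$, gives for $x\geq0$
\[
\Pb\big(|(Jv)_1-(J'v)_1|>x(\rho_1+\rho_1')\big)\le2e^{-x^2/2}.
\]
Put $G_i=|(Jv)_i|/(1+\rho_i)$. The last event occurs whenever $G_1>u_S(1+x)$ and $J'$ satisfies the two conditions in \eqref{median}. By independence,
\[
\Pb\big(G_1>u_S(1+x)\big)\le4e^{-x^2/2},\qquad\text{whence}\qquad\E\exp\Big(\frac{G_1^2}{8u_S^2}\Big)\le5e^{1/4}<e^2 .
\]
The $G_i$ are i.i.d., so Chernoff's bound gives $\Pb(\frac1n\sum_iG_i^2>32u_S^2)\le e^{-2n}$.

The function maximized in $\Theta$ is convex in $v$, so the maximum is attained at one of the $2^n$ vertices of the box. A union bound gives $\Theta\le D(S):=32u_S^2$ outside an event of probability $e^{-n}$. \qed

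\section{Appendix B}
\subsection{Proof of Lemma \ref{tail}}
Let $g,g_1,g_2,\dots$ be standard Gaussian variables, independent of each other and of $(h,U)$, and let $x>0$. Consider first a seminorm of the form $|v|^2=\sum_{j\le k}\ell_j(v)^2$. Then $e^{-|U|^2/(2x^2)}$ is the average of $\exp(i\sum_jg_j\ell_j(U)/x)$ over the $g_j$. Given $h$, the variable $\sum_jg_j\ell_j(h)$ has the law of $g|h|$. Since $|1-e^z|\le|z|$ when $\operatorname{Re}z\le0$, we obtain
\[
1-\E e^{-|U|^2/(2x^2)}\le\E\big|\Psi(g|h|/x)\big|.
\]
By Riemann sums and dominated convergence, this also holds for $|\cdot|_t$. Hence
\begin{equation}\label{hilb}
\Pb(|U|_t>x)\le3\,\E\big|\Psi(g|h|_t/x)\big| .
\end{equation}

Write $\delta=\||h|_t\|_\alpha$. If $\delta=0$, then $|U|_t=0$ almost surely by \eqref{hilb}, so assume $\delta>0$. As $|h|_t$ is bounded by a constant, \eqref{H} and \eqref{hilb} give
\[
\Pb(|U|_t>x)\le C\big((\delta/x)^{\alpha/2}+(\delta/x)^\alpha\log(e+1/x)\big).
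\]
Since $\alpha\ge1$, the right-hand side is at most $1/2$ at $x_0=C'\omega(\delta)$, for a large constant $C'$.

Let $U'$ be an independent copy of $U$. The path $U-U'$ satisfies the hypothesis of the lemma with $2\operatorname{Re}\Psi$ in place of $\Psi$. By \eqref{hilb} and the first bound in \eqref{H},
\[
\Pb(|U|_t>x_0+x)\le2\,\Pb(|U-U'|_t>x)\le C(\delta/x)^\alpha .
\]
Consequently
\[
\big\|\min(1,|U|_t)\big\|_\alpha\le x_0+\Big(\int_0^1\alpha x^{\alpha-1}\min\big(1,C(\delta/x)^\alpha\big)dx\Big)^{1/\alpha}\le x_0+C\delta\,\big(\log(e+1/\delta)\big)^{1/\alpha}.
\]
This is at most $C\omega(\delta)$, again because $\alpha\ge1$. \qed

\end{document}
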